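# A short proof that the 0- and 1-spectra detect orbifold singularities of codimension at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope proved that the Hodge spectra on functions and 1-forms together distinguish closed Riemannian orbifolds with singular set of codimension at most three from closed manifolds. We give a short proof from Parseval's identity and the textbook heat kernel expansion on a smooth manifold. It needs no orbifold heat kernel, equivariant heat expansion or stratification, and no singular heat coefficient is computed.

## 1. Introduction

Let $X$ be a closed Riemannian orbifold of dimension $d$. As in [1], orbifolds are connected and effective. They need not be orientable or be global quotients. The *$p$-spectrum* of $X$ is the spectrum, with multiplicities, of the nonnegative Hodge Laplacian $\Delta$ on $p$-forms. Let $k$ be the codimension of the singular set, with $k=\infty$ if $X$ is a manifold.

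**Theorem.** *The $0$-spectrum and the $1$-spectrum of $X$ together determine $\min(k,4)$. In particular, if $k\le 3$, no closed Riemannian manifold has both the same $0$-spectrum and the same $1$-spectrum as $X$.*

The second sentence is the main theorem of [1].

### Previous results

Dryden, Gordon, Greenwald and Webb [3, Theorem 5.1] showed that the $0$-spectrum alone distinguishes $X$ from manifolds if $X$ has a primary singular stratum of odd codimension, in particular if $k$ is odd. Richardson and Stanhope [4] deduced that local orientability is audible. The sequel [2] to [1] studies individual $p$-spectra, and shows that the $1$-spectrum alone does not suffice for the theorem.

The only proof of the main theorem of [1] that I know is the original one. It has four steps:

1. Construct the heat kernel on orbifold $p$-forms from a global parametrix and a convolution series.
2. Localize the fixed-point expansion of Donnelly and Patodi [5, 6], and reassemble it over the singular strata.
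3. For $k=1,3$, invoke [3, Theorem 5.1].
4. For $k=2$, classify the isotropy groups and evaluate two trigonometric sums.

Heat expansions for orbifold bundles are also obtained by Fedosova [7], with a parametrix, and by Ma [8] and Shen–Yu [9], with finite propagation speed. They offer other routes to steps 1 and 2, but still work with orbifold kernels and expansions along the singular strata.

### What is new

The contribution is the proof, which uses none of these heat kernel results for orbifolds or group actions. There are two simplifications.

* The quantity $\sum_j e^{-2t\lambda_j}|\varphi_j(x)|^2$ is a sum of squares. Parseval's identity therefore computes it pointwise from an $L^2$ estimate in a single chart (Lemma 1). This replaces step 1.
* Each nontrivial element $\gamma$ of a chart group contributes a positive weight to the heat trace on functions. To leading order it contributes $\operatorname{tr}\gamma$ times *the same weight* on 1-forms (Lemma 2). Only the order of magnitude of the weight matters, so it is never evaluated or matched between charts. Steps 2–4 reduce to one Gaussian scaling and the inequality $4<6$.

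Two ideas are retained: looking for half-integer powers of $t$, from [3], and cancelling the scalar curvature with the factor $d-6$, from [1]. The formula in Lemma 1 is the familiar method of images (compare [1, 3, 7]), and its proof uses the usual Duhamel argument. The device of extending a chart to a closed manifold appears, for example, in [10]. The slightly sharper conclusion about $\min(k,4)$ comes at no extra cost, though it could also be extracted from the expansion in [1].

## 2. Standard background

All asymptotics are as $t\to0^+$. The symbol $O(t^\infty)$ means $O(t^m)$ for every $m$, and $f\asymp g$ means $cg\le f\le Cg$ with positive constants $c,C$. Forms are real.

**Eigenforms.** The only analytic fact about orbifolds that we use is the one that defines the $p$-spectrum. The square-integrable $p$-forms on $X$ have an orthonormal basis of smooth eigenforms $\varphi_j$, with eigenvalues $\lambda_j\ge0$ (see [11]).

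**Charts.** Normal coordinates show that each point of $X$ is the centre of a chart $B/G$. Here $B\subset\mathbb R^d$ is an open ball about $0$ with a Riemannian metric invariant under a finite group $G\subset \mathrm O(d)$. Forms on $B/G$ are $G$-invariant forms on $B$, and $\int_{B/G}=|G|^{-1}\int_B$.

Interpolate with the round metric using a radial cutoff, and shrink $B$. We may then assume that the metric on $B$ is the restriction of a smooth $G$-invariant metric on the sphere $N=\mathbb R^d\cup\{\infty\}$. All charts below are of this kind.

The singular set of $B/G$ is the image of $B\cap\bigcup_{\gamma\ne I}\ker(I-\gamma)$. Hence, for any cover of $X$ by charts, $k$ is the least value of
$$k_\gamma:=\operatorname{rank}(I-\gamma)$$
over the nonidentity elements of the chart groups.

**The heat kernel of a smooth manifold.** Let $N$ be a closed oriented Riemannian $d$-manifold, with distance $\rho$ and scalar curvature $\tau$. We only need spheres. On $p$-forms, the semigroup $e^{-t\Delta}$ has a smooth symmetric kernel
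$$K_t(x,y):\Lambda^pT_y^*N\to\Lambda^pT_x^*N,$$
and $e^{-t\Delta}\omega\to\omega$ uniformly for smooth $\omega$. We use two parts of the classical Minakshisundaram–Pleijel expansion [12, Theorem 7.15 and Proposition 7.19]; see also [13, Chapter 2].

**(H1)** There are smooth kernels $\Theta_0,\Theta_1$ such that, uniformly on $N\times N$,
$$(4\pi t)^{d/2}K_t(x,y)=e^{-\rho(x,y)^2/4t}\bigl(\Theta_0(x,y)+t\,\Theta_1(x,y)\bigr)+O(t^2).$$
Moreover $\Theta_0(x,x)=I$. For $p=0$, $\Theta_1(x,x)=\tau/6$. For $p=1$, $\Theta_1(x,x)=(\tau/6)I-\operatorname{Ric}$, which has trace $(d-6)\tau/6$.

**(H2)** On compact sets disjoint from the diagonal, $K_t$ and its first spatial derivatives are uniformly $O(t^\infty)$.

Below, $K_t$ and $e^{-t\Delta}$ always refer to the sphere $N$ of a chart, while $\varphi_j$ and $\lambda_j$ refer to $X$.

## 3. The method of images from Parseval's identity

**Lemma 1.** *Let $B/G$ be a chart and $B'\subset B$ a closed concentric ball. Uniformly for $x\in B'$,*
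$$\sum_j e^{-t\lambda_j}|\varphi_j(x)|^2=\sum_{\gamma\in G}\operatorname{tr}\bigl(\gamma^*K_t(\gamma x,x)\bigr)+O(t^\infty),$$
*where $\gamma^*:\Lambda^pT^*_{\gamma x}N\to\Lambda^pT^*_xN$ is pullback.*

*Proof.* For $x\in B'$ and a unit vector $\xi\in\Lambda^pT_x^*N$, put
$$u_t=\sum_{\gamma\in G}\gamma^*\bigl(K_t(\cdot,x)\xi\bigr).$$
All estimates below are uniform in $x$ and $\xi$. The form $u_t$ is $G$-invariant and solves the heat equation on $N$. For every smooth $G$-invariant form $\omega$ on $N$, symmetry of $K_t$ gives
$$|G|^{-1}(u_t,\omega)_N=\bigl(K_t(\cdot,x)\xi,\omega\bigr)_N=\bigl\langle (e^{-t\Delta}\omega)(x),\xi\bigr\rangle. \tag{1}$$

Fix a radial $\chi\in C_c^\infty(B)$ equal to $1$ near $B'$. Then $v_t=\chi u_t$, extended by zero, is a smooth form on $X$. By (H2), $u_t$ and its first derivatives are $O(t^\infty)$ on the closure of $\{\chi\neq1\}$. Since $[\Delta,\chi]$ is a first-order operator supported there,
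$$r_t:=(\partial_t+\Delta)v_t=[\Delta,\chi]u_t=O(t^\infty).$$
The same decay, and (1) with $\omega=u_t$, give
$$\|v_t\|_X^2=|G|^{-1}\|u_t\|_N^2+O(t^\infty)=\langle u_{2t}(x),\xi\rangle+O(t^\infty). \tag{2}$$

Consider the Fourier coefficients $a_j(t)=(v_t,\varphi_j)_X$. They satisfy $a_j'+\lambda_ja_j=(r_t,\varphi_j)_X$. By (1) with $\omega=\chi\varphi_j$, we have $a_j(t)\to b_j:=\langle\varphi_j(x),\xi\rangle$ as $t\to0$. Thus
$$a_j(t)-e^{-t\lambda_j}b_j=\int_0^te^{-(t-s)\lambda_j}(r_s,\varphi_j)_X\,ds .$$
Since $\lambda_j\geq0$, Cauchy–Schwarz and Parseval yield
$$\sum_j\bigl(a_j(t)-e^{-t\lambda_j}b_j\bigr)^2\le t\int_0^t\|r_s\|_X^2\,ds=O(t^\infty).$$

So the sequences $(a_j(t))_j$ and $(e^{-t\lambda_j}b_j)_j$ are at distance $O(t^\infty)$ in $\ell^2$. The first has squared norm $\|v_t\|_X^2$, which is $O(t^{-d/2})$ by (2) and (H1). Their squared norms therefore differ by $O(t^\infty)$, and (2) becomes
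$$\sum_je^{-2t\lambda_j}\langle\varphi_j(x),\xi\rangle^2=\sum_{\gamma\in G}\bigl\langle\gamma^*K_{2t}(\gamma x,x)\xi,\xi\bigr\rangle+O(t^\infty).$$
Sum over $\xi$ in an orthonormal basis and replace $2t$ by $t$. ∎

## 4. The two heat traces

Using the eigenvalues on $p$-forms, put
$$F_p(t)=(4\pi t)^{d/2}\sum_je^{-t\lambda_j},\qquad V=\operatorname{vol}X,\qquad S=\frac16\int_X\tau .$$

**Lemma 2.** *There are a finite list $\Gamma$ of nonidentity orthogonal matrices with $\min_{\gamma\in\Gamma}k_\gamma=k$ (empty if $X$ is a manifold), and positive functions $w_\gamma(t)\asymp t^{k_\gamma/2}$, such that*
$$F_0=V+St+\sum_{\gamma\in\Gamma}\bigl(1+o(1)\bigr)w_\gamma+O(t^2), \tag{3}$$
$$F_1=dV+(d-6)St+\sum_{\gamma\in\Gamma}\bigl(\operatorname{tr}\gamma+o(1)\bigr)w_\gamma+O(t^2). \tag{4}$$

*Proof.* About each point of $X$, choose a chart and a nonnegative radial bump function that is positive at the centre. Finitely many of these functions have an everywhere positive sum. Dividing by that sum gives a partition of unity in which each member $\eta$ is compactly supported in its own chart $B/G$ and has $\eta(0)>0$. Let $\Gamma$ list the nonidentity elements of the groups $G$, chart by chart.

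Multiply the formula of Lemma 1 by $\eta$, integrate, and sum over the charts. By monotone convergence,
$$F_p(t)=\sum_{\text{charts}}\ \sum_{\gamma\in G}\frac1{|G|}\int_B\eta(x)\,(4\pi t)^{d/2}\operatorname{tr}\bigl(\gamma^*K_t(\gamma x,x)\bigr)\,d\mathrm{vol}(x)+O(t^\infty). \tag{5}$$
By (H1), the terms with $\gamma=I$ add up to $V+St+O(t^2)$ for $p=0$, and to $dV+(d-6)St+O(t^2)$ for $p=1$.

For $\gamma\ne I$, define
$$w_\gamma(t)=\frac1{|G|}\int_B\eta(x)\,e^{-\rho(\gamma x,x)^2/4t}\,d\mathrm{vol}(x).$$
This does not depend on $p$. Write $x=y+z$, with $y\in\ker(I-\gamma)$ and $z$ in the orthogonal complement. That complement has dimension $k_\gamma$, and $I-\gamma$ is invertible on it. On the bounded set $B$, the distance $\rho$ is comparable to Euclidean distance, so
$$\rho(\gamma x,x)\asymp|\gamma x-x|\asymp|z|.$$
The density of $\eta\,d\mathrm{vol}$ is bounded, compactly supported, and bounded below by a positive constant near $0$. The substitution $z=\sqrt t\,z'$ therefore gives $w_\gamma\asymp t^{k_\gamma/2}$. It also shows that inserting a factor $|z|+t$ makes the integral $O(t^{(k_\gamma+1)/2})=o(w_\gamma)$.

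When $z=0$ we have $\gamma x=x$, so the smooth function $\operatorname{tr}(\gamma^*\Theta_0(\gamma x,x))$ equals $\operatorname{tr}\Lambda^p\gamma$ there. Hence (H1) gives
$$(4\pi t)^{d/2}\operatorname{tr}\bigl(\gamma^*K_t(\gamma x,x)\bigr)=e^{-\rho(\gamma x,x)^2/4t}\bigl(\operatorname{tr}\Lambda^p\gamma+O(|z|+t)\bigr)+O(t^2).$$
The $\gamma$-term of (5) is thus $(\operatorname{tr}\Lambda^p\gamma+o(1))w_\gamma+O(t^2)$. Finally, $\operatorname{tr}\Lambda^0\gamma=1$ and $\operatorname{tr}\Lambda^1\gamma=\operatorname{tr}\gamma$. ∎

## 5. Proof of the theorem

By (3), the heat trace on functions is asymptotic to $V(4\pi t)^{-d/2}$. So the two spectra determine $d$, $V$, $F_0$ and $F_1$. We apply three tests in turn.

**Is $k=1$?** By (3), $F_0-V\asymp t^{1/2}$ if $k=1$, whereas $F_0-V=O(t)$ if $k\ge2$.

**If $k\ge 2$, is $k=2$?** By (3) and (4),
$$D:=F_1-(d-6)F_0-6V=\sum_{\gamma\in\Gamma}\bigl(6-\operatorname{tr}(I-\gamma)+o(1)\bigr)w_\gamma+O(t^2).$$
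The terms with $k_\gamma\ge3$ are $o(t)$. If $k_\gamma=2$, then $I-\gamma$ has two nonzero eigenvalues, each of modulus at most $2$, so
$$\operatorname{tr}(I-\gamma)\le4<6.$$
Hence $D\asymp t$ if $k=2$, whereas $D=o(t)$ if $k\ge3$.

**If $k\ge3$, is $k=3$?** Now (3) gives $S=\lim_{t\to0}(F_0-V)/t$, so $S$ is determined. Again by (3), $F_0-V-St\asymp t^{3/2}$ if $k=3$, whereas $F_0-V-St=O(t^2)$ if $k\ge4$.

The two spectra therefore determine $\min(k,4)$. This number is $4$ for every closed manifold, which proves the second assertion. ∎
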